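# A maximum principle proof of strong smoothing for the homogeneous Boltzmann equation with Debye–Yukawa interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbaroux, Hundertmark, Ried and Vugalter proved that weak solutions of the homogeneous Boltzmann equation for Maxwellian molecules with a Debye–Yukawa singularity gain the regularity predicted by the logarithmic heat equation. We give a short, self-contained proof by examining the first time that $|\hat f|$ touches an explicit barrier. The argument is uniform in time and applies to every angular kernel with finite momentum transfer.

## 1. Setting and results

Let $d\ge2$. For velocities $v,v_*\in\mathbb R^d$ and $\sigma\in\mathbb S^{d-1}$, put
$$
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma .
$$
As usual, the angular kernel $b(\cos\theta)\ge0$ is supported in $\theta\in[0,\pi/2]$. Throughout we write
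$$
s=\sin^2(\theta/2),\qquad k(\theta)=|\mathbb S^{d-2}|\,\sin^{d-2}\theta\; b(\cos\theta),
$$
and we assume
$$
0<A:=\int_0^{\pi/2}s\,k(\theta)\,d\theta<\infty. \tag{1}
$$
Finiteness of $A$ is equivalent to the momentum transfer condition $\int_0^{\pi/2}\sin^d\theta\,b(\cos\theta)\,d\theta<\infty$. The kernel is of *Debye–Yukawa type* if, for some $\kappa,\mu>0$,
$$
k(\theta)\sim\kappa\,\theta^{-1}(\log\theta^{-1})^{\mu}\qquad(\theta\to0). \tag{2}
$$

For a unit vector $n$, let $[F]_{n,\theta}$ be the mean of $F(\sigma)$ over $\{\sigma\in\mathbb S^{d-1}:\sigma\cdot n=\cos\theta\}$. We write angular integrals in polar coordinates:
$$
\int_{\mathbb S^{d-1}}b(n\cdot\sigma)F(\sigma)\,d\sigma=\int_0^{\pi/2}[F]_{n,\theta}\,k(\theta)\,d\theta .
$$
For strongly singular kernels, the right side is the usual definition of the left side.

We use only the following two properties of a *weak solution* $f\ge0$ of $\partial_tf=Q(f,f)$ with $f(0)=f_0\in L^1_2\cap L\log L$. Both are part of [4, Definition 1.1].

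**(W1)** The mass $\rho=\int f(t,v)\,dv$ is constant. There is $E<\infty$ such that $\int f|v|^2\,dv\le E$ for all $t\ge0$, and $\int f\log(1+f)\,dv\le E$ for almost all $t\ge 0$.

**(W2)** For all $\phi\in C_c^\infty(\mathbb R^d)$ and $t\ge0$,
$$
\int \big(f(t,v)-f_0(v)\big)\phi(v)\,dv=\frac12\int_0^t\!\iint f(\tau,v)f(\tau,v_*)\int_0^{\pi/2}[\Gamma_\phi]_{n,\theta}\,k(\theta)\,d\theta\,dv\,dv_*\,d\tau ,
$$
where $n=(v-v_*)/|v-v_*|$ and $\Gamma_\phi=\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)$.

Let $\hat f(t,\xi)=\int f(t,v)e^{-2\pi i v\cdot\xi}\,dv$, $D_v=-\frac{i}{2\pi}\nabla_v$, and
$$
L(\xi)=(\log\langle\xi\rangle)^{\mu+1},\qquad\langle\xi\rangle=(1+|\xi|^2)^{1/2}.
$$
The class $\mathcal A^\mu$ consists of those $g\in H^\infty(\mathbb R^d)$ for which there are $B,C>0$ with $\|\partial^\alpha g\|_{L^2}\le C^{|\alpha|+1}e^{B|\alpha|^{1+1/\mu}}$ for all multi-indices $\alpha$.

Our aim is a simple proof of the main theorem of [4], together with its uniform-in-time corollary.

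**Theorem A** (Barbaroux–Hundertmark–Ried–Vugalter [4, Theorem 1.4 and Corollary 1.6]). *Assume (1) and (2), and let $f$ be a weak solution. For every $T_0>0$ there are $\beta,M>0$ such that, for all $t\in(0,T_0]$,*
$$
e^{\beta tL(D_v)}f(t,\cdot)\in L^2(\mathbb R^d),\qquad \sup_{\xi\in\mathbb R^d}e^{\beta tL(\xi)}|\hat f(t,\xi)|\le M. \tag{3}
$$
*In particular, $f(t,\cdot)\in\mathcal A^\mu$ for all $t>0$. Moreover, there are $K,C>0$ such that*
$$
|\hat f(t,\xi)|\le C e^{-K\min(t,1)L(\xi)}\qquad(t\ge0,\ \xi\in\mathbb R^d). \tag{4}
$$

### Previous results

Morimoto, Ukai, Xu and Yang [8] proved $H^\infty$ smoothing under (2), building on the coercivity estimates of Alexandre, Desvillettes, Villani and Wennberg [1]. Glangetas and Li [7] studied the linearised and the radially symmetric problems by spectral methods. Tu and Wang [10] recently proved $H^\infty$ smoothing for measure data by weighted $L^2$ estimates.

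The only proof of Theorem A that I know of is the original one, which adapts the method of [3]. It starts from the $H^\infty$ theorem of [8] and an $L^2$ reformulation of the equation. It then combines a coercivity estimate, an enhanced subadditivity inequality, a trilinear commutator estimate and an $L^2$-to-$L^\infty$ inequality in an induction over frequency scales. For (4) it also uses the propagation theorem of Desvillettes, Furioli and Terraneo [6].

### What is new

We replace all of these steps by one pointwise computation, given in Section 3. It proves the following estimate, in which the weight is determined by the kernel:
$$
\Psi(\xi)=\int_0^{\pi/2}\min(1,s|\xi|^2)\,k(\theta)\,d\theta .
$$

**Theorem B.** *Assume only (1), and let $f$ be a weak solution of mass one. There is $c=c(d,E)>0$ such that*
$$
|\hat f(t,\xi)|\le\exp\Big(-\frac cA\,(1-e^{-At})\,\Psi(\xi)\Big)\qquad(t\ge0,\ \xi\in\mathbb R^d).
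$$

Theorem A follows by estimating the integral $\Psi$ (Section 4). So does Gevrey smoothing for all power-law singularities, without the extra moments that [3] requires for the strongest ones.

The proof uses two classical facts, both also used in [4]: Bobylev's identity [5] and the non-concentration bound [1, Lemma 3]. We prove both in Section 2, so no result about the Boltzmann equation is assumed.

Several ideas have precedents. The scaling inequality (8) was used in [6] to propagate Fourier decay that is present initially. Barriers in the Fourier variable were used in [2] to propagate regularity in a one-dimensional inelastic model. Working on frequency balls, with a weighted pointwise bound on the lower-frequency factor of the collision term, comes from [3, 4]. First-contact arguments are classical, and Silvestre [9] used one in the velocity variable for the non-cutoff equation.

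## 2. Two classical facts

In Sections 2 and 3, $f$ is a weak solution of mass one, so $|\hat f|\le1$. For $\xi\neq0$ put $\omega=\xi/|\xi|$ and $\xi^\pm=(\xi\pm|\xi|\sigma)/2$. If $\sigma\cdot\omega=\cos\theta$, then
$$
|\xi^-|^2=s|\xi|^2,\qquad|\xi^+|^2=(1-s)|\xi|^2. \tag{5}
$$

**Lemma 1** (Bobylev's identity). *The function $\hat f$ is continuous on $[0,\infty)\times\mathbb R^d$ and is $C^1$ in $t$. For $\xi\ne0$,*
$$
\partial_t\hat f(t,\xi)=\int_0^{\pi/2}\big[\hat f(t,\xi^+)\hat f(t,\xi^-)-\hat f(t,\xi)\big]_{\omega,\theta}\,k(\theta)\,d\theta. \tag{6}
$$

*Proof.* Put $w=v-v_*$ and $z=v'-v=v_*-v_*'=|w|(\sigma-n)/2$. On $\{\sigma\cdot n=\cos\theta\}$ we have $|z|^2=s|w|^2$, and the mean of $z$ is $-sw$. By Taylor's formula, $\Gamma_\phi$ differs from $(\nabla\phi(v)-\nabla\phi(v_*))\cdot z$ by at most $\|\nabla^2\phi\|_\infty|z|^2$. Hence
$$
\big|[\Gamma_\phi]_{n,\theta}\big|\le2s|w|^2\,\|\nabla^2\phi\|_\infty. \tag{7}
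$$
Now let $\phi(v)=e^{-2\pi iv\cdot\xi}$. Apply (W2) to $\chi(v/j)\phi(v)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $j\to\infty$. By (1), (7), the energy bound and dominated convergence, (W2) holds for $\phi$.

For this test function,
$$
\phi(v')+\phi(v_*')=2e^{-\pi i(v+v_*)\cdot\xi}\cos(\pi|w|\,\sigma\cdot\xi).
$$
An orthogonal map exchanging $n$ and $\omega$ shows that
$$
[\cos(\pi|w|\,\sigma\cdot\xi)]_{n,\theta}=[\cos(\pi|\xi|\,\sigma\cdot w)]_{\omega,\theta}.
$$
Also,
$$
2e^{-\pi i(v+v_*)\cdot\xi}\cos(\pi|\xi|\,\sigma\cdot w)=e^{-2\pi i(v\cdot\xi^++v_*\cdot\xi^-)}+e^{-2\pi i(v\cdot\xi^-+v_*\cdot\xi^+)}.
$$
Together these give
$$
\frac12\iint f(t,v)f(t,v_*)\,[\Gamma_\phi]_{n,\theta}\,dv\,dv_*=\big[\hat f(t,\xi^+)\hat f(t,\xi^-)-\hat f(t,\xi)\big]_{\omega,\theta}.
$$
By (7), this quantity is $O(s|\xi|^2)$ uniformly in $t$. Fubini's theorem now gives (6) in time-integrated form, so $\hat f$ is Lipschitz in $t$ for each $\xi$. By the energy bound it is also Lipschitz in $\xi$, uniformly in $t$, and hence jointly continuous. By dominated convergence the right side of (6) is continuous in $t$, and (6) follows. ∎

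**Lemma 2** (non-concentration). *There is $c=c(d,E)>0$ such that*
$$
1-|\hat f(t,\xi)|\ge c\min(1,|\xi|^2)\qquad(t\ge0,\ \xi\in\mathbb R^d).
$$

*Proof.* By continuity, it suffices to consider $\xi\ne0$ and a time at which both bounds in (W1) hold. With $R=2\sqrt E$, the region $|v|>R$ carries mass at most $1/4$. For every measurable set $S$ and every $N>0$,
$$
\int_Sf\,dv\le N|S|+\frac{E}{\log(1+N)}.
$$
So there is $\delta=\delta(E)>0$ such that sets of measure at most $\delta$ carry mass at most $1/4$.

Choose $p\in\mathbb R$ with $|\hat f(t,\xi)|=e^{2\pi ip}\hat f(t,\xi)$. Then
$$
1-|\hat f(t,\xi)|=2\int f\,\sin^2\!\big(\pi(v\cdot\xi-p)\big)\,dv\ge8\int f\,\operatorname{dist}(v\cdot\xi-p,\mathbb Z)^2\,dv.
$$
Let $r=\min(1,|\xi|)$ and $0<\varepsilon\le1/2$. The set
$$
S=\{|v|\le R:\ \operatorname{dist}(v\cdot\xi-p,\mathbb Z)<\varepsilon r\}
$$
is covered by at most $2R|\xi|+2$ slabs of width $2\varepsilon r/|\xi|$. Thus $|S|\le4\varepsilon(R+1)(2R)^{d-1}$, which is at most $\delta$ for a suitable $\varepsilon=\varepsilon(d,E)$. At least half of the mass then lies in $\{|v|\le R\}\setminus S$, and so $1-|\hat f(t,\xi)|\ge4\varepsilon^2r^2$. ∎

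## 3. Proof of Theorem B

By (1), $\Psi$ is finite and continuous, and $\Psi(0)=0$. Since $\min(1,\lambda x)\ge\lambda\min(1,x)$ for $\lambda\in[0,1]$ and $x\ge0$, the identities (5) give
$$
\Psi(\xi^-)\ge s\,\Psi(\xi),\qquad\Psi(\xi^+)\ge(1-s)\,\Psi(\xi). \tag{8}
$$
Take $c$ from Lemma 2, fix $M>1$, and set
$$
a(t)=\frac{c}{MA}(1-e^{-At}),\qquad u(t,\xi)=e^{a(t)\Psi(\xi)}|\hat f(t,\xi)|.
$$
We show that $u<M$ everywhere. Letting $M\downarrow1$ then proves the theorem.

Suppose that $u\ge M$ somewhere in $[0,\infty)\times\{|\xi|\le\Lambda\}$, for some $\Lambda$. Since $u$ is continuous and $u(0,\cdot)\le1$, there is a first time $t>0$ at which the maximum of $u(t,\cdot)$ over this ball equals $M$. Let $\xi$ be a maximum point and put $h=a(t)\Psi(\xi)$. Since $|\hat f|\le1<M$, we have $\Psi(\xi)>0$, and so $\xi\ne0$. Since $\hat f(t,\xi)\ne0$, the function $\log u(\cdot,\xi)$ is differentiable at $t$. By the choice of $t$,
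$$
\partial_t\log u(t,\xi)\ge0. \tag{9}
$$

The points $\xi^\pm$ lie in the same ball, so $u(t,\xi^\pm)\le M$. Omitting $t$ from the notation and using (8), we get
$$
|\hat f(\xi)|=Me^{-h},\qquad|\hat f(\xi^+)|\le Me^{-(1-s)h},\qquad|\hat f(\xi^-)|\le Me^{-sh}.
$$
These three relations and Lemma 2 give the key estimate:
$$
\begin{aligned}
\operatorname{Re}\frac{\hat f(\xi^+)\hat f(\xi^-)}{\hat f(\xi)}-1
&\le e^{sh}|\hat f(\xi^-)|-1\\
&=(e^{sh}-1)\,|\hat f(\xi^-)|-\big(1-|\hat f(\xi^-)|\big)\\
&\le M(1-e^{-sh})-c\min(1,s|\xi|^2)\\
&\le Msh-c\min(1,s|\xi|^2).
\end{aligned}
$$
Take the mean $[\,\cdot\,]_{\omega,\theta}$ and integrate against $k(\theta)\,d\theta$. By (6),
$$
\partial_t\log|\hat f(t,\xi)|=\operatorname{Re}\frac{\partial_t\hat f(t,\xi)}{\hat f(t,\xi)}\le MAh-c\,\Psi(\xi).
$$
Therefore
$$
\partial_t\log u(t,\xi)\le\big(a'(t)+MA\,a(t)-c\big)\Psi(\xi)=-c\Big(1-\frac1M\Big)e^{-At}\,\Psi(\xi)<0 .
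$$
This contradicts (9). ∎

## 4. Proof of Theorem A

The case $\rho=0$ is trivial. Otherwise, replace $f$ by $f/\rho$ and $b$ by $\rho b$. This preserves (1), (2), (W1) and (W2), with different constants, so we may assume $\rho=1$.

**The size of $\Psi$.** By (2), there are $\kappa_0>0$ and $\theta_0\in(0,1)$ such that $k(\theta)\ge\kappa_0\theta^{-1}(\log\theta^{-1})^\mu$ on $(0,\theta_0]$. Since $s\ge\theta^2/\pi^2$,
$$
\Psi(\xi)\ge\frac1{\pi^2}\int_{1/|\xi|}^{\theta_0}k(\theta)\,d\theta\qquad(|\xi|\ge1/\theta_0). \tag{10}
$$
The right side is at least
$$
\frac{\kappa_0}{\pi^2(\mu+1)}\Big((\log|\xi|)^{\mu+1}-(\log\theta_0^{-1})^{\mu+1}\Big).
$$
Hence $\Psi\ge\gamma L$ outside some ball, for some $\gamma>0$. On that ball, $\Psi(\xi)\ge A\min(1,|\xi|^2)$, while $L(\xi)$ is at most a constant times $\min(1,|\xi|^2)$. After decreasing $\gamma$, we have $\Psi\ge\gamma L$ on all of $\mathbb R^d$.

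**Proof of (4).** By concavity and monotonicity, $1-e^{-At}\ge(1-e^{-A})\min(t,1)$. Theorem B therefore gives (4), with $C=1$ and $K=c\gamma(1-e^{-A})/A$.

**Proof of (3).** Put $\beta=K/(2\max(1,T_0))$. For $0<t\le T_0$ we have $2\beta t\le K\min(t,1)$, so
$$
e^{\beta tL(\xi)}|\hat f(t,\xi)|\le e^{-\beta tL(\xi)}=\langle\xi\rangle^{-\beta t(\log\langle\xi\rangle)^\mu}.
$$
The right side is at most $1$, and it is square integrable because $\mu>0$. By Plancherel's theorem, both statements in (3) follow.

**Membership in $\mathcal A^\mu$.** Given $t>0$, take $T_0=t$ and put $\tau=\beta t$. For $m,y\ge0$,
$$
my\le\tau y^{\mu+1}+\tau^{-1/\mu}m^{1+1/\mu},
$$
as one sees by separating the cases $m\le\tau y^\mu$ and $m>\tau y^\mu$. Taking $m=|\alpha|$ and $y=\log\langle\xi\rangle$, we obtain
$$
\|\partial^\alpha f(t,\cdot)\|_{L^2}\le(2\pi)^{|\alpha|}\,e^{\tau^{-1/\mu}|\alpha|^{1+1/\mu}}\,\|e^{\tau L}\hat f(t,\cdot)\|_{L^2}.
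$$
Thus $f(t,\cdot)\in\mathcal A^\mu$. ∎

Undoing the normalisation shows that (3) and (4) hold with $M=C=\rho$. This is the smallest possible value, since $\hat f(t,0)=\rho$.

## 5. A by-product: power-law kernels

**Corollary C.** *Assume (1), and suppose that $k(\theta)\ge\kappa_0\theta^{-1-2\nu}$ near $\theta=0$, with $\kappa_0>0$ and $0<\nu<1$. For every weak solution there is $K>0$ such that*
$$
|\hat f(t,\xi)|\le\rho\,e^{-K\min(t,1)|\xi|^{2\nu}}\qquad(t\ge0,\ |\xi|\ge1).
$$
*In particular, for each $t>0$ the function $f(t,\cdot)$ lies in the Gevrey class $G^{1/(2\nu)}$, that is, $e^{\varepsilon\langle D_v\rangle^{2\nu}}f(t,\cdot)\in L^2$ for some $\varepsilon>0$.*

*Proof.* Normalise the mass as in Section 4. Inequality (10) and the bound $\Psi(\xi)\ge A\min(1,|\xi|^2)$ give $\Psi(\xi)\ge\gamma|\xi|^{2\nu}$ for $|\xi|\ge1$, with some $\gamma>0$. Apply Theorem B. ∎

In [3], Gevrey smoothing of this order is proved from finite mass, energy and entropy when $\nu\le\log_2(5/3)$. If $b$ is also bounded outside every neighbourhood of $\theta=0$, the range there is $\nu\le\log_2(9/5)\approx0.848$. For larger $\nu$, that paper assumes higher moments. Corollary C shows that they are not needed in any dimension $d\ge2$.
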